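# Magnifying the Wave Function of Ultracold Atoms with Moving Mirrors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matterwave magnification reveals correlations below the optical resolution. With harmonic lenses, however, the laser power required grows with the area of the field of view, even if all aberrations are removed. We show theoretically that a box of thin, moving light sheets overcomes this limit. It magnifies arbitrary many-body states within its field of view and resolution, using a power that grows almost linearly with the diameter of the field. The number of resolved modes then scales almost quadratically with laser power, instead of linearly. A lower bound for arbitrary time-dependent optical potentials shows that this exponent is optimal.

---

Snapshots of individual atoms contain the correlation functions of a quantum gas to all orders [1]. When the atoms are too close to be resolved with light, matterwave optics [2,3] can enlarge the gas before detection [4]. Brandstetter *et al.* [5] combined this method with a fast interaction quench. They magnified strongly interacting fermions about fiftyfold, with a resolution of 300 nm. The same optics underlies recent phase and phase-space microscopes [6–8].

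These instruments are limited by laser power. For a Gaussian lens of waist $W$ and power $P$, Ref. [5] finds a field of view much smaller than $W$ and a smallest structure size

$$\sigma_x\gg W\sqrt{\frac{\pi}{32\,g}},\qquad g=\frac{m|\tilde\alpha|P}{\hbar^2}. \tag{1}$$

Here $m$ is the atomic mass and $\tilde\alpha$ is the potential per unit intensity. The anharmonicity of the lens can be reduced with superpositions of laser modes [9], painted potentials [10] or compound pulses [11]. All these methods aim at a better paraboloid. As shown below, even a perfect paraboloid with arbitrary time dependence obeys the scaling (1).

In this Letter we replace the lens by moving mirrors. We prove that this reduces the power by almost the full diameter of the field of view, measured in optical wavelengths, and that no optical potential does substantially better. Imaging atoms with an accelerated mirror was demonstrated by Arndt *et al.* [12], and related lenses exist for light [13]. Controlling the Taylor coefficients of a ray map through several reflections is an idea from billiard theory [14]. The new results are the power law, a protocol that attains it with a full quantum error bound, and the matching lower bound.

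As in Ref. [5], the atoms move in a plane and their interactions are switched off at $t=0$. They then evolve in a spin-independent optical potential $V(\mathbf x,t)$. The light has transverse wave numbers up to $\kappa=2\pi\,\mathrm{NA}/\lambda$, so the spatial Fourier transform of $V$ vanishes beyond $2\kappa$. We call such a potential *admissible*. Its dimensionless power is

$$g(t)=\frac m{\hbar^2}\int|V(\mathbf x,t)|\,d^2x ,$$

in agreement with Eq. (1).

The objects to be imaged have positions up to $L$ and momenta up to $\hbar K$ along each axis. Thus $L$ is the *field of view* and $1/K$ is the *resolution*. Precisely, let $\mathcal H$ be spanned by the oscillator states $|j_x,j_y\rangle$ with oscillator length $l=\sqrt{L/K}$ and $0\le j_x,j_y<N$, where $N=KL/2$ is an integer. We write $\Pi$ for the projector onto these $N^2$ modes, and set

$$t_0=\frac{mL}{\hbar K},\qquad \Lambda=\kappa L .$$

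Consider first any protocol whose potential is, at every instant, a round paraboloid across the cloud. In ray optics, forming an image requires

$$\max_t g(t)>\frac{3\pi}{32}(KL)^2 . \tag{2}$$

This and all following statements are derived in the Supplemental Material. The reason for Eq. (2) is that a lens must supply a potential comparable to the kinetic energy over an area $L^2$. A mirror needs this potential only on a strip of area about $L/\kappa$. Its focusing action comes from its motion.

Our magnifier is a square box of four repulsive light sheets. For a small parameter $\eta$, its side, its speed along each axis and its wall thickness are

$$D=\frac L\eta,\qquad u=\frac{\hbar K}{m\eta},\qquad w=\frac1{\kappa\eta}. \tag{3}$$

The box is switched on around the cloud and translated along its diagonal, while its side length is modulated. After an even number $n$ of bounces the cloud is again at rest. The box is switched off, and the image forms in free flight.

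The two axes separate. We describe one of them in the frame of the box, in units $D=u=m=1$, so that the unit of time is $t_0$. The walls are at $\pm R(t)$, with $R=\frac12+\phi$. The centre of the cloud starts at $x=0$ with velocity 1 and meets the walls at $t_i=i-\frac12$. Near these times we choose

$$\phi(t)=\sum_{d\ge1}c_{i,d}\,(t-t_i)^d . \tag{4}$$

After unfolding the reflections, a ray is a line $t+\xi+vt$. A hard wall maps its coordinates $z=(\xi,v)$ to

$$v'=v-2\dot\phi(\tau),\qquad \xi'=\xi+2\tau\dot\phi(\tau)-2\phi(\tau), \tag{5}$$

where the collision time solves $\tau+\xi+v\tau=t_i+\phi(\tau)$.

Let $\xi_i=\xi+vt_i$ be the offset of the ray at time $t_i$. To first order, the coefficient $c_{n,2}=-1/(4F)$ gives $v'=v-\xi_n/F$, which is a thin lens. With $F=Mt_n/(1+M)$, the offset at time $(1+M)t_n$ is $-M\xi$.

The remaining coefficients correct the aberrations. The coefficient $c_{i,d}$ adds a wavefront term proportional to $\xi_i^{\,d}$. For $d+1$ different bounces, these powers span all homogeneous polynomials of degree $d$ in $\xi$ and $v$. Hence $k+2$ bounces remove every ray aberration through order $k$. For example, with $c_2=-1/(4F)$, all second-order aberrations vanish for

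$$(c_{n,3},\,c_{n-1,3},\,c_{n-2,3},\,c_{n-3,3})=\Big(-2c_2^2-\tfrac{11}{18}c_2,\;c_2,\;-\tfrac12c_2,\;\tfrac19c_2\Big). \tag{6}$$

A small readjustment of the coefficients also absorbs the finite wall thickness and the quantum corrections. This gives the main result.

**Performance of the magnifier.** *Fix $0<\delta<1$, $r>0$ and $B>0$. There are an even integer $n$ and a number $\Lambda_0$ with the following property. For all $\Lambda\ge\Lambda_0$, $1\le K/\kappa\le\Lambda^B$ and $M\ge1$, there is an admissible repulsive potential, applied for a time $nt_0$, with*

$$g(t)\le16\,\frac{(KL)^2}{\Lambda^{1-\delta}} . \tag{7}$$

*Its propagator $U$ at time $T=(1+M)(n-\frac12)t_0$ satisfies*

$$\|(U-U_M)\Pi\|\le(KL)^{-r}. \tag{8}$$

*Here $U_M$ is the propagator of an ideal thin-lens magnifier, up to a global phase and a fixed translation, so that*

$$|U_M\psi|^2(\mathbf x)=M^{-2}\,|\psi|^2\big(-(\mathbf x-\mathbf x_0)/M\big).$$

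The power (7) lies below the lens bound (2) by a factor of order $\Lambda^{1-\delta}$. The number of bounces does not depend on the field of view, the resolution or the magnification.

Because Eq. (8) is an operator bound, it extends to correlated systems. Consider any state of $\nu$ identical atoms, with a mean fraction $f_{\rm out}$ outside $\mathcal H$. Its spin-resolved snapshots can be paired with those of the ideal magnifier such that

$$\langle\text{number of atoms at different positions}\rangle\le\nu\left[(KL)^{-r}+2\sqrt{f_{\rm out}}\right]. \tag{9}$$

The second term covers the momentum tails produced by contact interactions. For two-component fermions within $\mathcal H$ we have $\nu\le2N^2$. The entire snapshot is then ideal with probability at least $1-(KL)^{2-r}$, so correlations of all orders are preserved even when the field is filled with atoms.

No other choice of potential improves the exponent in Eq. (7).

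**Power limit.** *There are universal constants $c_0,N_0>0$ with the following property. Let $N\ge N_0$ and $M\ge2$. Suppose that an admissible potential images every state in $\mathcal H$ at time $T$, in the sense that the final position distribution is within total variation distance $1/2$ of the initial one transported by a fixed map $\mathbf x\mapsto\mathbf x_0\pm M\mathbf x$. Then*

$$\int_0^T\frac{g(t)\,dt}{\sqrt{t_0^2+t^2}}\ \ge\ c_0\,\frac{(KL)^2}{\Lambda}. \tag{10}$$

The potential may have any sign, shape and time dependence. Equation (10) bounds the peak power from below by $c_0(KL)^2/[\Lambda\,\mathrm{arsinh}(T/t_0)]$. It bounds the pulse energy $\int g\,dt$ from below by $c_0t_0(KL)^2/\Lambda$, whatever the duration. The moving box meets the energy bound within a factor of order $\Lambda^\delta$.

Up to constants, this arbitrarily small power of $\Lambda$ and the logarithm of the duration, the diffraction limit of a matterwave microscope in this regime is therefore

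$$\frac1K\sim\sqrt{\frac{L}{\kappa\,g}}\qquad\text{instead of}\qquad\frac1K\sim\frac{L}{\sqrt g}. \tag{11}$$

The waist in Eq. (1) is replaced by the geometric mean of the field of view and the optical resolution. At fixed $K$, the field of view grows as $P^{1/(1+\delta)}$ instead of $P^{1/2}$.

These results are asymptotic. We have not estimated $\Lambda_0$, and we claim no advantage for the few-micrometre clouds of Ref. [5]. As in Eq. (1), only the light that acts in the plane is counted. Magnetic lenses, residual interactions and technical noise are outside the model.

In summary, the proportionality between laser power and the number of resolved modes is a property of harmonic lenses, and moving mirrors remove it. Matter waves have already been confined between light barriers with controlled motion [15]. A natural next step is to optimize short sequences such as Eq. (6) and find the system size at which they overtake a lens. Since Eq. (8) also controls the phase, the scheme is compatible with measurements of coherence [6–8].

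## Supplemental Material

***Harmonic lenses.*** Let the paraboloid have curvature $m\omega^2(t)$, of either sign. Relative to the central ray, the rays are

$$x(t)=b(t)\left[x(0)\cos\vartheta+\frac{p(0)t_0}{m}\sin\vartheta\right],\qquad\vartheta=\int_0^t\frac{dt'}{t_0b^2}.$$

Here $b$ solves the Ermakov equation $\ddot b+\omega^2b=1/(t_0^2b^3)$, with $b(0)=1$ and $\dot b(0)=0$. The rays starting in the ellipses $(x/L)^2+(p/\hbar K)^2\le1$ of the two axes cover a disc of radius $Lb$.

On this disc, a linear term in $V$ cannot decrease $\int|V|$, by inversion symmetry. Minimizing over the constant term gives $\int|V|\ge\pi m|\omega^2|(Lb)^4/8$. Equivalently,

$$g\ge\frac\pi8(KL)^2|\Omega|,\qquad\Omega=t_0^2\omega^2b^4 .$$

As a function of $\vartheta$, the inverse width $s=1/b$ obeys $s''+(1-\Omega)s=0$, with $s(0)=1$ and $s'(0)=0$. An image requires $\vartheta$ to reach $\pi$ while $s>0$. If $\Omega\le3/4$ throughout, Sturm comparison with $\cos(\vartheta/2)$ forces a zero of $s$ in $(0,\pi]$. This proves Eq. (2).

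***Parameters and notation.*** For the moving box we take $\eta=\Lambda^{-\delta/4}$. In box units, the wall thickness, the effective Planck constant and their ratio are

$$\epsilon=\frac1\Lambda,\qquad h=\frac{\hbar}{muD}=\frac{\eta^2}{2N},\qquad\mu=\frac h\epsilon=\eta^2\frac\kappa K .$$

Thus $\Lambda^{-B-2}\le h\le\mu\le\eta^2$ and $2N\ge\Lambda$. Fix integers $k$, $J$ and an even integer $n$ with

$$\frac{\delta(k+1)}4>(r+3)(B+2),\qquad4J\ge k+1+\frac4\delta,\qquad n\ge k+2. \tag{S1}$$

Set $\Delta=\eta^{k+1}$, so that $\mu^{2J}/\epsilon\le\Delta$. In the construction, constants $C$ are independent of $\Lambda$, $K$ and $M$. Uniformity in $M$ holds because the box depends on $M$ only through $1/F$, which lies in the compact interval $[1/t_n,2/t_n]$.

Let $e(X)$ be smooth and supported in $[0,1]$, with $0\le e\le1$, $e'>0$ on $(0,\frac12)$ and $e(\frac12)=1$. The one-dimensional potential is

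$$V_1(x,t)=\mathcal U\!\left(\frac{|x|-R(t)}\epsilon\right),\qquad\mathcal U=e^2 .$$

We denote its propagator by $U_1(t)$.

We write $\mathrm{Op}$ for Weyl quantization and use three standard facts [16].

1. Symbols bounded with all derivatives give bounded operators. Their products obey the Moyal expansion, with a remainder whose norm is of the order of the first omitted power of the Planck constant.
2. Quadratic Hamiltonians transport Weyl symbols exactly along the classical flow.
3. Suppose that a symbol and its derivatives obey fixed polynomial bounds, and that it vanishes for $|z|\le2$. On eigenstates of $\hat z^2$ with eigenvalue at most 2, its operator is smaller than any power of the Planck constant.

***Wall trajectory.*** The free parameters $c$ are the $c_{i,d}$ with $1\le d\le k+1$ and $n-d\le i\le n$. All other coefficients vanish. We cut off each polynomial (4) smoothly outside a short, fixed interval around $t_i$. For bounded $c$ and small $c_{i,1}$, this can be done with $|\phi|,|\dot\phi|\le\frac14$. Rays near $z=0$ then meet a wall exactly once per crossing.

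In unfolded coordinates, the reflected ray leaves the point $t_i-\phi(\tau)$ with velocity $1+v-2\dot\phi(\tau)$. This gives Eq. (5). The map preserves area, because

$$d\xi\wedge dv=(\dot\phi-1-v)\,d\tau\wedge dv=d\xi'\wedge dv' .$$

Let $\Theta_c$ be the composition of the $n$ reflections, followed by the inverse of the ideal thin lens. If only $c_{n,2}=-1/(4F)$ is nonzero, then $\Theta_c(z)=z+O(|z|^2)$.

Keep these values for $d\le2$, and allow any values for $d\ge3$. Then $\tau-t_i=-\xi_i+O(|z|^2)$. By Eq. (5), changing $c_{i,d}$ by $\gamma_i$ leaves the terms of $\Theta_c$ of degree below $d-1$ unchanged. In degree $d-1$ it adds

$$(\partial_vG,\,-\partial_\xi G),\qquad G=-2\sum_{i=n-d}^n\gamma_i(-\xi_i)^d. \tag{S2}$$

Here we used that the first $n-1$ reflections have the identity as their linear part, and that the lens leaves the vector $(-t_n,1)$ fixed. For $d=1,2$, Eq. (S2) holds to first order in $\gamma_i$. The $d+1$ powers $(\xi+vt_i)^d$ form a basis of the homogeneous polynomials of degree $d$, by the Vandermonde determinant.

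Suppose that $\Theta_c=z+Y(z)+O(|z|^d)$, where $Y$ is homogeneous of degree $d-1\ge2$. Area preservation gives $\operatorname{div}Y=0$. So $Y$ is the Hamiltonian field of a homogeneous polynomial of degree $d$, and Eq. (S2) can cancel it. Induction over $d=3,\dots,k+1$ yields coefficients $c^*$ with

$$\Theta_{c^*}(z)=z+O(|z|^{k+1}).$$

In the first step, expanding Eq. (5) gives the polynomial $2c_2v\xi_n^2+4c_2^2\xi_n^3$. Since $\xi_{n-j}=\xi_n-jv$, it is cancelled if the sums $\sum_jj^s\gamma_{n-j}$ equal $-2c_2^2,\ c_2/3,\ 0,\ 0$ for $s=0,1,2,3$. The solution is Eq. (6).

The solution $c^*$ is nondegenerate in the following sense. For a map with components $(a^\xi,a^v)$, collect the Taylor coefficients of degree at most $k$ of

$$a^\xi(\xi,v)-\xi\qquad\text{and}\qquad a^v(\xi,0). \tag{S3}$$

Let $\mathcal E_0(c)$ be this list for $\Theta_c$. It has $d+1$ entries of degree $d-1$, which matches the number of parameters $c_{i,d}$. A homogeneous polynomial $G$ of degree $d\ge1$ is determined by $\partial_vG$ and $\partial_\xi G|_{v=0}$. By Eq. (S2), the Jacobian of $\mathcal E_0$ at $c^*$ is therefore block triangular with invertible diagonal blocks. Hence $\mathcal E_0$ maps a small closed ball $\mathcal B$ around $c^*$ diffeomorphically onto a neighbourhood of zero.

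***Reflection from a thin light sheet.*** We adapt the higher-order Egorov expansion [17] to walls whose thickness tends to zero. At $t=0$ and $t=n$ we use the coordinates $z=(x,p-1)$. Let $\mathcal L$ be the ideal linear map between these times, consisting of free flight and the thin lens. Let $U_{\mathcal L}$ be its unitary.

Take a fixed smooth function $f$ supported in $|z|\le3\varrho$. For small $\varrho$, $\mathcal B$ and $\epsilon$, the orbits ending in the support of $f\circ\mathcal L^{-1}$ meet the walls with relative speeds close to 1. Define

$$a^f=\sum_{j<J}\mu^{2j}a_j$$

by the final values $a_0(n)=f\circ\mathcal L^{-1}$ and $a_j(n)=0$ for $j\ge1$, and by

$$(\partial_t+p\,\partial_x-V_1'\,\partial_p)\,a_j=\sum_{s=1}^j\frac{(-1/4)^s}{(2s+1)!}\,\epsilon^{2s}\,V_1^{(2s+1)}\,\partial_p^{2s+1}a_{j-s}. \tag{S4}$$

These are the successive orders of the Moyal equation.

We claim that each $a_j$ is smooth, uniformly in $\epsilon$ and $c$, as a function of $(x,p,t)$ between the walls and as a function of $(X,p,t)$ inside them. Here $X=(|x|-R)/\epsilon$.

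To see this, use a fast time $\tilde t$ inside the right wall. The characteristics of Eq. (S4) obey

$$\frac{dX}{d\tilde t}=p-\dot R(t),\qquad\frac{dp}{d\tilde t}=-\mathcal U'(X),\qquad\frac{dt}{d\tilde t}=\epsilon. \tag{S5}$$

This system is smooth down to $\epsilon=0$. There it describes a particle with energy close to $\frac12$ hitting a static barrier of height 1. The particle turns at a point where $\mathcal U'>0$. It recrosses $X=0$ transversally after a bounded fast time, with momentum $2\dot R-p$.

Smooth dependence on parameters and the implicit function theorem now show that the exit data and the remaining fast time are smooth in $(X,p,t,\epsilon,c)$. The left wall is the mirror image. Between the walls, the time and momentum of the next entry are smooth in $(x,p,t)$, again by transversality.

The right side of Eq. (S4) vanishes between the walls. Inside them, $\epsilon^{2s}V_1^{(2s+1)}=\pm\epsilon^{-1}\mathcal U^{(2s+1)}(X)$, and the factor $\epsilon^{-1}$ cancels against $dt=\epsilon\,d\tilde t$. Integrating along the characteristics proves the claim, by induction on $j$ and backwards through the bounces.

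At $\epsilon=0$ the reflection law is that of a hard wall. At $t=0$ the supports lie away from the walls, so

$$a^f(0)=f\circ\Theta_c+O(\epsilon+\mu^2) \tag{S6}$$

with all derivatives, uniformly in $c\in\mathcal B$. The left side depends continuously on $c$.

The claim also gives $|\partial_x^\alpha\partial_p^\beta a_j|\le C\epsilon^{-\alpha}$ at all times. In the coordinate $x/\epsilon$, both $V_1$ and $a_j$ are thus bounded with all derivatives, and the Planck constant is $\mu$. Fact 1 applies to their commutator. The commutator with $p^2/2$ is given exactly by the Poisson bracket. By Eq. (S4),

$$\Big\|\partial_t\mathrm{Op}(a^f)+\frac ih\big[\tfrac12\hat p^2+V_1,\mathrm{Op}(a^f)\big]\Big\|\le C\frac{\mu^{2J}}\epsilon .$$

Integration gives, for $0\le t\le n$,

$$\big\|\mathrm{Op}(a^f(t))\,U_1(t)-U_1(t)\,\mathrm{Op}(a^f(0))\big\|\le C\Delta. \tag{S7}$$

***Quantum aberrations.*** Let $\zeta$ be a real cutoff equal to 1 for $|z|\le2\varrho$ and supported in $|z|\le3\varrho$. Let $a^\xi$ and $a^v$ be the symbols $a^f(0)$ for $f=\zeta\xi$ and $f=\zeta v$. Let $\mathcal E(c)$ be their list (S3).

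By Eq. (S6), $\mathcal E-\mathcal E_0=O(\epsilon+\mu^2)$ on $\mathcal B$. For large $\Lambda$, the continuous map

$$c\mapsto\mathcal E_0^{-1}\big(\mathcal E_0(c)-\mathcal E(c)\big)$$

therefore sends $\mathcal B$ into itself. Brouwer's theorem gives a fixed point $c=c^*+O(\epsilon+\mu^2)$, at which $\mathcal E(c)=0$. This is the wall trajectory we use. It satisfies

$$a^\xi=\xi+O(|z|^{k+1}),\qquad a^v(\xi,0)=O(|\xi|^{k+1}). \tag{S8}$$

The commutation relation fixes the rest of $a^v$. At fixed $\epsilon$, the untruncated series defined by Eq. (S4) solve the Moyal equation as formal power series in $h$. By the Jacobi identity, so does their Moyal bracket. At $t=n$ this bracket equals 1 in the interior of the region where the cutoff is 1. The transport equations are local, so it also equals 1 near $z=0$ at $t=0$. Truncating and using $h\le\mu$, we obtain

$$\{a^\xi,a^v\}+\sum_{s=1}^{J-1}h^{2s}\,\mathcal P_s(a^\xi,a^v)=1+O(\mu^{2J})$$

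near $z=0$, with all derivatives. The constant-coefficient operator $\mathcal P_s$ takes $2s+1$ derivatives of each argument.

By Eq. (S8), the Poisson bracket is $\partial_va^v+O(|z|^k)$, and $\mathcal P_s=O(|z|^{\max(k-2s,0)})$. Put $z=\eta\tilde z$. Since $h\le\eta$, we find $\partial_va^v=1+O(\eta^k)$ for $|\tilde z|\le3$. Integrating from $v=0$ gives

$$(a^\xi,a^v)=z+O(\Delta)\qquad\text{for }|\tilde z|\le3, \tag{S9}$$

with all derivatives in $\tilde z$.

***Fidelity of the wave function.*** Define $S=U_{\mathcal L}^\dagger U_1(n)$. By fact 2 and Eq. (S7),

$$\mathrm{Op}(f)\,S=S\,\mathrm{Op}(a^f(0))+O(\Delta).$$

In the variable $\tilde z$ the Planck constant is $1/(2N)$. The oscillator states $|j\rangle$ that define $\mathcal H$ have eigenvalues $\tilde z^2=(2j+1)/(2N)$.

Let $\zeta_1$ be a cutoff equal to 1 for $|z|\le\varrho/2$ and supported in $|z|\le\varrho$. Its transported symbol $a^{\zeta_1}(0)$ equals 1 in a fixed neighbourhood of the origin. Facts 1 and 3 and Eq. (S9) give, for every unit vector $\psi$ spanned by $|0\rangle,\dots,|N\rangle$,

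$$\|(\mathrm{Op}(\zeta z)S-S\hat z)\psi\|\le C\Delta,\qquad\|(\mathrm{Op}(\zeta_1)-1)S\psi\|\le C\Delta. \tag{S10}$$

Introduce the annihilation operator and its cut-off version,

$$A=\frac{\hat\xi+i\hat v}{\sqrt{2h}},\qquad A_\zeta=\frac{\mathrm{Op}(\zeta\xi+i\zeta v)}{\sqrt{2h}},\qquad\|A_\zeta\|\le Ch^{-1/2}.$$

Applying the first bound in Eq. (S10) twice, and using $j\le N\le1/h$, gives

$$A_\zeta^\dagger A_\zeta S|j\rangle=jS|j\rangle+O(\Delta/h).$$

By the second bound, we may replace $S|j\rangle$ by $\mathrm{Op}(\zeta_1)S|j\rangle$. On this vector $A_\zeta^\dagger A_\zeta$ equals $A^\dagger A$ up to any power of $h$, because $\zeta=1$ near the support of $\zeta_1$. The spectrum of $A^\dagger A$ is simple with unit spacing. Therefore

$$S|j\rangle=e^{i\theta_j}|j\rangle+O(\Delta/h).$$

Inserting this into $A_\zeta S|j\rangle=\sqrt j\,S|j-1\rangle+O(\Delta h^{-1/2})$ yields

$$|e^{i\theta_j}-e^{i\theta_{j-1}}|\le C\Delta h^{-3/2}.$$

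Summing these differences costs a factor $N$. Passing from basis vectors to the operator norm costs a factor $\sqrt N$. With $\Pi_1$ the projector onto $j<N$, we conclude that

$$\|(S-e^{i\theta_0})\Pi_1\|\le C\Delta h^{-3}. \tag{S11}$$

***Optical potential and laser power.*** The separable potential $V_1(x,t)+V_1(y,t)$ has the propagator $U_1\otimes U_1$, which obeys Eq. (S11) with twice the error. It remains to give the sheets a finite length and bandwidth.

Let $0\le\chi\le1$ be smooth, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. We use two mutually incoherent beams. The first has the amplitude

$$E_1=e\!\left(\frac{|x|-R(t)}\epsilon\right)\chi(y),$$

and $E_2$ is obtained by exchanging $x$ and $y$.

The symbol $a^{\zeta_1}(t)$ is supported in $|x|\le\frac34+\epsilon$. Equation (S7) and facts 1 and 3 therefore give $\|(1-\chi^2)U_1(t)\Pi_1\|\le C\Delta$. By Duhamel's formula, replacing the separable potential by $E_1^2+E_2^2$ changes the evolution on $\mathcal H$ by at most $C\Delta/h$.

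Next, delete the Fourier components of $E_1$ and $E_2$ beyond $\kappa$, which is $1/(\epsilon\eta)$ in box units. We have $|\hat E_1(\mathbf q)|\le2\epsilon|\hat e(\epsilon q_x)\hat\chi(q_y)|$, and both transforms decay rapidly. The deleted part is therefore uniformly smaller than any power of $\eta$. Since $1/h$ is bounded by a power of $1/\eta$, the same holds for its effect on the propagator.

The resulting potential is admissible and nonnegative. By Parseval's theorem, the filter does not increase its power. Hence

$$g\le h^{-2}\int(E_1^2+E_2^2)\,dx\,dy\le\frac{16\,\epsilon}{h^2}=16\,(KL)^2\Lambda^{\delta-1},$$

which is Eq. (7).

The final free flight and the transformation to the laboratory frame are exact. The total error is at most

$$C\Delta h^{-3}\le C\Lambda^{3(B+2)-\delta(k+1)/4}.$$

Since $KL\le\Lambda^{B+1}$, Eq. (S1) makes this smaller than $(KL)^{-r}$ for large $\Lambda$. This proves Eq. (8).

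***Many-body snapshots.*** We replace $U_M$ by $U$ one atom at a time, in the spirit of Ref. [18]. Let $\Psi$ be the initial state, purified if necessary. Step $i$ changes the final vector by at most

$$\|(U-U_M)_i\Psi\|\le(KL)^{-r}+2\|(1-\Pi_i)\Psi\|=(KL)^{-r}+2\sqrt{f_{\rm out}}.$$

This also bounds the total variation distance between the snapshot distributions before and after the step.

The step leaves the joint distribution of all spins and all other positions unchanged. Conditioned on these, couple the two distributions of $\mathbf x_i$ optimally. Then only atom $i$ can move, and it does so with a probability equal to the total variation distance. Chaining the $\nu$ couplings proves Eq. (9).

***Lower bound on the power.*** We return to physical units, and constants are now universal. The argument uses an observable that is conserved in free flight. We show that imaging must change its expectation value, and then bound the rate of change.

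Fix a small number $\gamma<1/40$, and take $N$ large. Consider three displacements in phase space: none, a shift of $x$ by $L/2$, and a shift of $p_x$ by $\hbar K/2$. For each, define the displaced versions of two operators:

- the normalized projector $\rho$ onto the states with $j_x,j_y<\gamma^3N$;
- the observable $Q=\exp[-\beta(\hat j_x+\hat j_y+1)]$, with $\beta=1/(\gamma^2N)$.

Then $\|\rho\|\le(\gamma^3N)^{-2}$ and $\mathrm{Tr}\,Q\rho\ge1-3\gamma$.

Let $\rho(t)$ evolve in the potential, and let $Q(t)=U_0(t)QU_0(t)^\dagger$, where $U_0$ is free flight. Free flight dilates all oscillator states by $b=\sqrt{1+t^2/t_0^2}$ and multiplies them by a common chirp and by constant phases. Mehler's formula therefore gives

$$Q(t)=\Gamma\,e^{-s\hat q^2}\,\bar\Gamma,\qquad s=\tfrac12(lb)^2\sinh\beta, \tag{S12}$$

where $\hat{\mathbf q}=-i\nabla$. The multiplication operator $\Gamma$ has modulus

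$$|\Gamma|^2=\exp\!\left[-\tanh(\beta/2)\,\frac{|\mathbf x-\mathbf x_{\rm free}(t)|^2}{(lb)^2}\right].$$

Note that $K':=s^{-1/2}\le\gamma K/b$, and that $\tanh(\beta/2)/l^2=(1+o(1))/(\gamma L)^2$ for large $N$.

*Imaging changes the observable.* Suppose that $\mathrm{Tr}\,Q(T)\rho(T)\ge3/4$ for all three displacements. Since $Q\le|\Gamma|^2$, the final coordinate $x$ then lies within $3\gamma Lb$ of the free-flight centre with probability at least $3/4-e^{-8}$. The three free-flight centres are

$$0,\qquad L/2,\qquad LT/(2t_0).$$

In each displaced number state of $\rho$, the undisplaced excitation number $j_x$ has mean at most $N/4+\gamma^3N$ and variance $O(\gamma^3N^2)$. By Chebyshev's inequality, its weight outside $\mathcal H$ is $O(\gamma^3)$. Its spatial width is $O(\gamma^{3/2}L)$. The imaging hypothesis thus places the final $x$ within $\gamma ML$ of the image centre with probability at least $1/2-O(\gamma)$. The three image centres are

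$$x_0,\qquad x_0\pm ML/2,\qquad x_0 .$$

For small $\gamma$ the two probabilities add to more than 1. Corresponding centres must then differ by at most $\gamma L(3b+M)$. Eliminating $x_0$, and using $M\ge2$, gives

$$M-1+\frac T{t_0}\le8\gamma(3b+M)\le40\gamma\left(M-1+\frac T{t_0}\right).$$

This contradicts $\gamma<1/40$. For at least one displacement, the expectation value therefore falls by more than $1/4-3\gamma>1/8$. Its rate of change is $(i/\hbar)\,\mathrm{Tr}\,[V,Q(t)]\rho(t)$, and $\Gamma$ commutes with $V$. Hence

$$\frac18\le\frac1{\hbar(\gamma^3N)^2}\int_0^T\big\|[V,e^{-s\hat q^2}]\big\|_{\rm tr}\,dt. \tag{S13}$$

*The rate of change is bounded by the power.* The Birman–Solomyak inequality [19] states that

$$\|f_1(\mathbf x)f_2(\hat{\mathbf q})\|_{\rm tr}\le C\sum_{\square}\|f_1\|_{L^2(\square)}\sum_{\square'}\|f_2\|_{L^2(\square')},$$

where the sums run over grids of unit squares. By scaling, we may use squares of side $1/K'$ and $K'$. For $f_2=e^{-sq^2/4}$, the second sum is at most $CK'$.

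If $f_1$ has bandwidth $2\kappa$, then $f_1=f_1*\Xi_\kappa$. Here $\Xi_\kappa(\mathbf x)=\kappa^2\Xi(\kappa\mathbf x)$, and $\Xi$ is a fixed Schwartz function whose Fourier transform equals 1 for $|\mathbf q|\le2$. For any translate of $\Xi_\kappa$, the first sum is at most $C(K'+\kappa)$. By the triangle inequality,

$$\|f_1e^{-s\hat q^2/4}\|_{\rm tr}\le CK'(K'+\kappa)\,\|f_1\|_{L^1}. \tag{S14}$$

The same convolution shows that $\|\nabla V\|_{L^1}\le C\kappa\|V\|_{L^1}$. We claim that

$$\big\|[V,e^{-s\hat q^2}]\big\|_{\rm tr}\le C\kappa K'\,\|V\|_{L^1}. \tag{S15}$$

For $K'\le\kappa$, this follows by applying Eq. (S14) to both terms of the commutator. For $K'>\kappa$, we use

$$[V,e^{-s\hat q^2}]=-i\int_0^se^{-s'\hat q^2}\,(\hat{\mathbf q}\cdot\nabla V+\nabla V\cdot\hat{\mathbf q})\,e^{-(s-s')\hat q^2}\,ds' .$$

In the first term, split off $e^{-s\hat q^2/4}$ from the exponential with the larger exponent, and combine it with $\nabla V$ using Eq. (S14). The remaining factors, including $\hat{\mathbf q}$, have norm at most $C/\sqrt{s'}$. The second term is symmetric under $s'\to s-s'$. The integral is thus at most $C\sqrt s\,\kappa K'^2\|V\|_{L^1}$, which proves Eq. (S15).

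Finally, insert Eq. (S15) into Eq. (S13). With $\|V\|_{L^1}=\hbar^2g/m$, $K'\le K/b$ and $\hbar K/m=L/t_0$, we obtain

$$N^2\le C\,\kappa L\int_0^T\frac{g(t)\,dt}{t_0\,b(t)} .$$

This is Eq. (10).
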